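# Classification and stability of soliton molecules in the Sharma–Tasso–Olver–Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan and Lou used velocity resonance to construct finite-parameter families of soliton molecules for the Sharma–Tasso–Olver–Burgers (STOB) equation. We determine all molecules, with no ansatz and no assumption of periodicity or constant speed. The Cole–Hopf potential of a molecule is the sum of two exponentials and the Airy potential of a bounded smooth function of time, and every such function occurs. Hence every resonant pair of kinks has breathing molecules of every period, as well as aperiodic ones. We also find the sharp stability threshold. Every molecule is exponentially stable, up to a shift of one kink, under perturbations that decay faster than an explicit rate. Below that rate, arbitrarily small perturbations blow up in finite time.

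## 1 Introduction

The Burgers equation and the Sharma–Tasso–Olver (STO) equation [2, 3] are the first two nonlinear flows of the Burgers hierarchy. Both are linearized by the Cole–Hopf transformation. This has led to descriptions of kink fission and fusion [4], and to many solutions built from finite sums of exponentials, trigonometric functions and polynomials [5].

Soliton molecules are bound states of solitons. They have been observed in optical fibres [6], and in integrable models they can be produced by giving two solitons the same velocity [7]. Yan and Lou [1] applied this velocity resonance to the STOB equation. They obtained kink molecules, half periodic kinks (HPKs), HPK molecules, central periodic kinks and breathing molecules. Later work has added further explicit solutions of this and related equations [8–11].

These constructions start from a prescribed form of the solution. To our knowledge, it has not been determined whether other molecules exist, or whether any molecule is stable. For the Burgers equation, all bounded entire solutions are known through Widder's theorem on positive solutions of the heat equation [12, 13]. The STOB equation linearizes instead to the Airy equation, which has no maximum principle. Our objective is to answer both questions for the STOB equation.

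* We call a solution a bound state if it keeps the shape of a step, on average and uniformly in time. If its two end values lie strictly on one side of $-\beta/(3\alpha)$, it is an ordinary kink. Otherwise the same ends also support breathing bound states (Theorem 1).
* When the end values are velocity resonant, we find all bound states (Theorem 2). They depend on an arbitrary function of time. The breathing molecules of [1] are the case of a symmetric resonance and a single harmonic.
* We prove that all these molecules are nonlinearly stable and can form from large data, and we show that the decay rate required of the perturbation is sharp (Theorems 3 and 4).

Several tools are borrowed. Our definition of a bound state is an averaged form of the transition fronts of Berestycki and Hamel [14]. The Airy potential is a two-sided, moving version of the boundary forcing operator of Colliander and Kenig [15]. Lemma 4 uses a test function argument from the theory of viscosity solutions [16], and Lemma 5 is in the spirit of Widder's theorem. The use of exponential weights for stability goes back to [17–19].

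The paper is organized as follows. Section 2 reduces the equation and introduces the Airy potentials. Section 3 treats general bound states, and Section 4 classifies the molecules. Section 5 deals with their formation, stability and blow-up. Section 6 is a summary.

## 2 The Sharma–Tasso–Olver–Burgers equation and its Airy potentials

We consider the STOB equation
$$u_t+\alpha(3u_x^2+3u^2u_x+3uu_{xx}+u_{xxx})+\beta(2uu_x+u_{xx})=0,\qquad\alpha\ne0.\tag{1}$$
Its flux is $\alpha(u_{xx}+3uu_x+u^3)+\beta(u_x+u^2)$. Putting $u=z-\beta/(3\alpha)$ turns this into $\alpha(z_{xx}+3zz_x+z^3)-\beta^2z/(3\alpha)$ plus a constant. With $\sigma=\operatorname{sgn}\alpha$, the substitution
$$u(x,t)=\sigma U\Big(\sigma\big(x+\tfrac{\beta^2}{3\alpha}t\big),\,|\alpha|t\Big)-\frac{\beta}{3\alpha}\tag{2}$$
therefore makes (1) equivalent to
$$U_t+(U_{xx}+3UU_x+U^3)_x=0.\tag{3}$$
We state all results for (3). In particular, every structure below also occurs for the STO equation, contrary to a remark in [1].

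If $U$ is a smooth solution, the form $U\,dx-(U_{xx}+3UU_x+U^3)\,dt$ is closed. Let $\psi$ be a primitive and $w=e^\psi$. Then
$$U=w_x/w,\qquad w_t+w_{xxx}=0,\qquad w>0,$$
and $w$ is unique up to a constant factor. Conversely, every positive solution $w$ gives a solution $U$. We write $C_b^\infty$ for the smooth functions with all derivatives, including the function itself, bounded. If $U\in C_b^\infty$, every derivative of $w$ is $O(w)$.

Given real numbers $k_-\neq k_+$, set
$$V=k_-^2+k_-k_++k_+^2,\qquad c=-k_-k_+(k_-+k_+),$$
$$p(\lambda)=\lambda^3-V\lambda-c=(\lambda-k_-)(\lambda-k_+)(\lambda+k_-+k_+).\tag{4}$$
Let $k_1\le k_2\le k_3$ be the roots of $p$. Their sum is zero, so $k_1<0<k_3$. In the frame $y=x-Vt$, the function $W(y,t)=e^{ct}w(y+Vt,t)$ satisfies
$$W_t+p(\partial_y)W=0,\qquad U=W_y/W.\tag{5}$$
We shall often use the identity
$$p(k+i\kappa)=p(k)-3k\kappa^2+i\kappa\big(p'(k)-\kappa^2\big).\tag{6}$$

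**Lemma 1.** *For real $\tau\ne0$, the equation $p(\lambda)+i\tau=0$ has one root with $\operatorname{Re}\lambda<k_1$, one with $\operatorname{Re}\lambda>k_3$, and one, denoted $\lambda(\tau)$, whose real part lies in the closed interval between $0$ and $k_2$.*

*Proof.* A root $k+i\kappa$ has $\kappa\neq0$ and $p(k)=3k\kappa^2$. So either $p(k)/k>0$, or $k=0=k_2$. The set of such $k$ has three components: $(-\infty,k_1)$, $(k_3,\infty)$, and the open interval between $0$ and $k_2$ (the point $0$ if $k_2=0$). By continuity, the number of roots over each component is constant for $\tau>0$ and for $\tau<0$.

As $|\tau|\to\infty$, the roots are asymptotic to the cube roots of $-i\tau$. Two of the real parts tend to $+\infty$ and $-\infty$. The third root has $k=o(|\kappa|)$, and $k(k^2-V-3\kappa^2)=c$ forces $k\to0$. ∎

We put $\lambda(0)=k_2$. For $t\neq0$, with the real cube root, the fundamental solution of (5) is
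$$G(y,t)=\frac{e^{ct}}{|3t|^{1/3}}\operatorname{Ai}\Big(\frac{y+Vt}{(3t)^{1/3}}\Big)=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=\eta}e^{\lambda y-p(\lambda)t}\,d\lambda\qquad(\eta t<0).\tag{7}$$
The second expression is Airy's integral. By (6),
$$|G(y,t)|\le(12\pi|\eta t|)^{-1/2}e^{\eta y-p(\eta)t}\qquad(\eta t<0).\tag{8}$$
For $|t|\ge1$, each $y$-derivative of $G$ is likewise $O(e^{\eta y-p(\eta)t})$.

Let $S(t)$ be convolution with $G(\cdot,t)$. On the weighted Sobolev space $e^{\eta y}H^m$ it acts as the Fourier multiplier $e^{-p(\eta+i\kappa)t}$, so
$$\|e^{-\eta y}S(t)f\|_{H^m}\le e^{-p(\eta)t}\|e^{-\eta y}f\|_{H^m}\qquad(\eta t\le0).\tag{9}$$
Thus (5) can be solved forward in time for $\eta<0$ and backward for $\eta>0$, and Duhamel's formula holds. By a partition of unity, the same is true for sums of functions with different weights of one sign. Throughout, $\theta$ is a smooth function with $0\le\theta\le1$, equal to $0$ for $y\le0$ and to $1$ for $y\ge1$.

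The next lemma is classical. We include Holmgren's duality proof.

**Lemma 2.** *A smooth solution of the linear equation in (5) on $\mathbb R\times[0,T]$ that is $O(e^{M|y|})$ and vanishes at $t=0$ vanishes identically.*

*Proof.* It suffices to treat $r_t+r_{xxx}=0$. Fix $x_0$, $t_1\in[0,T]$ and $s>3(M+1)T$. Another solution is
$$\zeta(x,t)=\int_{\mathbb R} \exp\big(i\xi(x-x_0)+i\xi^3(t-t_1)-s\xi^2\big)\,d\xi .$$
Moving the contour to $\operatorname{Im}\xi=\pm(M+1)$ shows that $\zeta$ and its derivatives are $O(e^{-(M+1)|x|})$. Integrating by parts with a cutoff, we find that $\int r\zeta\,dx$ is constant. Hence $\int r(x,t_1)e^{-(x-x_0)^2/4s}dx=0$ for all $x_0$. Injectivity of the two-sided Laplace transform gives $r(\cdot,t_1)=0$. ∎

For the rest of this section assume $k_1<k_2<k_3$. Choose any
$$\eta_1\in\big(k_1,\min(0,k_2)\big),\qquad \eta_3\in\big(\max(0,k_2),k_3\big),$$
so that $p(\eta_1)>0>p(\eta_3)$. Put
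$$E(y)=e^{k_1y}+e^{k_3y},\qquad\omega(y)=e^{\eta_1y}+e^{\eta_3y}.$$
Then $\omega\le2E$, and $\omega/E\to0$ as $|y|\to\infty$. By (8), for some $\mu_0>0$,
$$|G(y,t)|\le C|t|^{-1/2}e^{-\mu_0|t|}\omega(y).\tag{10}$$

Call a smooth function of $t$ *subexponential* if it and each of its derivatives is $O(e^{\varepsilon|t|})$ for every $\varepsilon>0$. The *Airy potential* of such a function $g$ is
$$Kg(y,t)=\int_{\mathbb R}G(y,s)\,g(t-s)\,ds.\tag{11}$$
The *signal* of a function $R(y,t)$ is
$$\mathcal TR(t)=-\big(p'(\partial_y)R\big)(0,t)=VR(0,t)-3R_{yy}(0,t).$$

**Lemma 3.** *Let $F=f(y,t)\,\nu(dy)$, where $\nu$ is a finite measure on $[0,1]$ and $f$ is smooth and subexponential in $t$, uniformly in $y$. Then the space-time convolution $R=G*F$ is a smooth solution of the linear equation in (5), and $R=K\mathcal TR$. For every $\varepsilon>0$, $R$ and its derivatives are $O(\omega(y)e^{\varepsilon|t|})$, with constants depending only on $\nu$ and the bounds for $f$. They are $O(\omega(y))$ if $f$ and its $t$-derivatives are bounded. Moreover $\mathcal TKg=g$, and*
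$$K(e^{i\tau t})=-\frac{e^{\lambda(\tau)y+i\tau t}}{p'(\lambda(\tau))}.\tag{12}$$

*Proof.* Use (7) with $\eta_1$ for $t>0$ and with $\eta_3$ for $t<0$, and integrate in $t$ first. Then
$$\int G(y,t)e^{-i\tau t}dt=\frac1{2\pi i}\Big(\int_{\operatorname{Re}\lambda=\eta_1}-\int_{\operatorname{Re}\lambda=\eta_3}\Big)\frac{e^{\lambda y}\,d\lambda}{p(\lambda)+i\tau}=-\frac{e^{\lambda(\tau)y}}{p'(\lambda(\tau))},$$
because $\lambda(\tau)$ is the only pole between the lines. This proves (12).

Suppose first that $f$ has compact support in $t$. The Fourier transform of $R$ in $t$ is
$$-\frac{e^{\lambda(\tau)y}}{p'(\lambda(\tau))}\,h(\tau),\qquad h(\tau)=\int e^{-\lambda(\tau)z}\hat f(z,\tau)\,\nu(dz).$$
Here $h$ decays rapidly, $\operatorname{Re}\lambda(\tau)$ is bounded, and $\lambda(\tau)=O(1+|\tau|^{1/3})$. So $R$ is a smooth solution, $\mathcal TR$ has Fourier transform $h$, and $R=K\mathcal TR$. Taking $\nu=\delta_0$ gives $\mathcal TKg=g$.

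The bounds for $\partial_t^jR=G*\partial_t^jF$ follow from (10). The bounds for the $y$-derivatives then follow from $R_{yyy}=VR_y+cR-R_t$ and the interpolation inequality for intermediate derivatives on unit intervals.

For general $f$, multiply by $\chi(t/n)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. The bounds are uniform in $n$. So all assertions pass to the limit by the Arzelà–Ascoli theorem and dominated convergence. ∎

## 3 Kinks and breathing bound states

A solution $U\in C_b^\infty(\mathbb R^2)$ of (3) is a **bound state with ends $k_-\neq k_+$** if there is a function $X(t)$ such that
$$\frac1L\int_{X(t)}^{X(t)+L}U(x,t)\,dx\longrightarrow k_\pm\quad\text{as }L\to\pm\infty,\ \text{uniformly in }t\in\mathbb R.\tag{13}$$
Nothing is assumed about the path $X$ or the rate of convergence. The uniformity in $t$ excludes kinks that separate. The averaging admits periodic tails, such as those of an HPK.

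Let $\ell(y)=k_\pm y$ for $\pm y\ge0$, and let $Y(t)=X(t)-Vt$. For each $t_0$, recentre $W$ by setting
$$W^{t_0}(y,t)=\frac{W(Y(t_0)+y,\,t_0+t)}{W(Y(t_0),t_0)}.$$

**Lemma 4.** *For a bound state and each $\varepsilon>0$, there is $C_\varepsilon$ independent of $t_0$ such that*
$$\big|\log W^{t_0}(y,t)-\ell(y)\big|\le\varepsilon(|y|+|t|)+C_\varepsilon.\tag{14}$$

*Proof.* The function $\psi=\log w$ is Lipschitz on $\mathbb R^2$, and (13) gives
$$|\psi(X(t)+y,t)-\psi(X(t),t)-\ell(y)|\le\varepsilon|y|+C_\varepsilon.\tag{15}$$
Evaluate $\psi(X(t'),\cdot)-\psi(X(t),\cdot)$ at the times $t$ and $t'$. The two values differ by $O(|t-t'|)$. Comparing them by (15), with $\varepsilon=|k_+-k_-|/4$, gives
$$|X(t')-X(t)|\le C(1+|t-t'|).$$

For any times $t_n$ and any $R_n\to\infty$, put
$$\psi_n(x,t)=R_n^{-1}\big[\psi(X(t_n)+R_nx,\,t_n+R_nt)-\psi(X(t_n),t_n)\big].$$
A subsequence converges locally uniformly to a Lipschitz function $\Psi$. If (14) failed for some $\varepsilon$, one such limit would differ from $\ell(x-Vt)-ct$ at a point with $|x-Vt|+|t|=1$. So it suffices to show that always $\Psi=\ell(x-Vt)-ct$.

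By (15) and the bound on $X$,
$$\Psi(x,t)=k_\pm x+B_\pm(t)\quad\text{for }\pm(x-\xi(t))\ge0,$$
where $|\xi(t)|\le C|t|$, the functions $B_\pm$ are Lipschitz, and $B_\pm(0)=0$.

Suppose that $\Phi$ is smooth and $\Psi-\Phi$ has a strict local maximum at a point $P$. The function $e^{R_n\psi_n}$ is annihilated by $\partial_t+R_n^{-2}\partial_x^3$. Test this equation against $R_n^{-1}\chi e^{-R_n\Phi}$, where $\chi$ is a cutoff with small support, equal to $1$ near $P$. We obtain
$$\iint_{\operatorname{supp}\chi}e^{R_n(\psi_n-\Phi)}\big[\chi\,(\Phi_t+\Phi_x^3)+O(R_n^{-1})\big]\,dx\,dt=0 .$$
After normalization, the positive weights $e^{R_n(\psi_n-\Phi)}$ concentrate at $P$. Hence $\Phi_t+\Phi_x^3=0$ at $P$.

Now write $k=k_\pm$ and $\tilde B=B_\pm+k^3t$. Fix $t_1$ and $N>0$, and let $t_*$ maximize $\tilde B(t)-N(t-t_1)^2$. Take $\pm x_*$ large and
$$\Phi=kx-k^3t+N(t-t_1)^2+(t-t_*)^2+(x-x_*)^2 .$$
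Then $\Psi-\Phi$ has a strict local maximum at $(x_*,t_*)$, so $2N(t_*-t_1)=0$. Therefore $\tilde B(t)\le\tilde B(t_1)+N(t-t_1)^2$ for all $t$, $t_1$ and $N>0$. Letting $N\to0$ shows that $\tilde B$ is constant, so $B_\pm=-k_\pm^3t$.

Continuity of $\Psi$ gives $\xi(t)=Vt$. Since $k_\pm^3-Vk_\pm=c$, we get $\Psi=\ell(x-Vt)-ct$. ∎

The next lemma replaces the maximum principle. The Airy kernel changes sign, but it is positive on the region that contributes.

**Lemma 5.** *Let $A$ be a set of one or two positive roots of $p$, and let $q(\lambda)=\prod_{k\in A}(\lambda-k)$. Let $F_s\ge0$, for $s\ge1$, be continuous functions such that for every $\varepsilon>0$*
$$F_s(z)\le C_\varepsilon e^{\varepsilon(s+|z|)}\sum_{k\in A}e^{kz}.$$
*Put $H_s=S(-s)F_s$. Then for each $y$ we have $q(\partial_y)H_s(y)=o(1+|H_s(y)|)$ as $s\to\infty$.*

*Proof.* Fix $y$ and a small $\delta>0$. Let $\Lambda=2(3\max A+1)$, and for $k\in A$ let
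$$I_k=\{z:|z-p'(k)s|\le\Lambda\delta s\}.$$
We have $p(k\pm\delta)\le\pm\delta p'(k)+\Lambda\delta^2/2$. Apply (8) with $\eta=k\pm\delta$, choosing the sign of $z-p'(k)s$. For $j\le2$ and $z\notin I_k$ this gives
$$|\partial_y^jG(y-z,-s)|\,e^{kz}\le C_\delta\, e^{-\delta|z-p'(k)s|/2}.$$
Choose $\varepsilon$ so small that $\varepsilon(s+|z|)\le\delta|z-p'(k)s|/4$ outside $I_k$. Then the complement of $\bigcup I_k$ contributes $o(1)$ to $H_s$ and to its first two derivatives.

For $z\in I_k$, put $\zeta=(z-y+Vs)/(3s)$. Since $p'(k)+V=3k^2$, we have $\zeta=k^2+O(\delta)+o(1)$. The argument of $\operatorname{Ai}$ in $G(y-z,-s)$ is $\rho=(3s)^{2/3}\zeta$, which tends to $+\infty$. We use the standard facts $\operatorname{Ai}(\rho)>0$, $\operatorname{Ai}'(\rho)/\operatorname{Ai}(\rho)\sim-\sqrt\rho$ and $\operatorname{Ai}''=\rho\operatorname{Ai}$. They give, uniformly on $I_k$,
$$G>0,\qquad G_y/G=\sqrt\zeta\,(1+o(1)),\qquad G_{yy}/G=\zeta .$$
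Thus $|q(\partial_y)G|\le(C\delta+o(1))\,G$ on $\bigcup I_k$, with $C$ independent of $\delta$.

Since $F_s\ge0$, it follows that $|q(\partial_y)H_s|\le(C\delta+o(1))|H_s|+o(1)$. As $\delta$ is arbitrary, the lemma follows. ∎

**Theorem 1.** *Every bound state has $k_-<k_+$. Moreover:*

1. *If $k_-k_+>0$, it is an ordinary kink: $W=ae^{k_-y}+be^{k_+y}$ with $a,b>0$.*
2. *If $k_-\le0\le k_+$ and the roots of $p$ are simple, then*
$$W=ae^{k_1y}+be^{k_3y}+Kg,\tag{16}$$
*with unique constants $a,b\ge0$ and a unique subexponential function $g$.*

*For every pair $k_-<k_+$ with $k_-\le0\le k_+$, there are bound states of any prescribed minimal period in the frame $y$.*

*Proof.* By Lemma 4, $W$ and its derivatives are $O(e^{\ell(y)+\varepsilon(|y|+|t|)})$ for every $\varepsilon>0$.

Suppose first that $k_->0$. Then $W$ decays exponentially as $y\to-\infty$, so $W(\cdot,t)=S(-s)W(\cdot,t+s)$ for all $s>0$.

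If $k_-<k_+$, Lemma 5 with $A=\{k_-,k_+\}$ gives $(\partial_y-k_-)(\partial_y-k_+)W=0$. Thus $W=a(t)e^{k_-y}+b(t)e^{k_+y}$. The coefficients are constant by (5) and positive by (13).

If $k_->k_+$, then $\ell(y)\le k_-y$ for all $y$. Lemma 5 with $A=\{k_-\}$ gives $U\equiv k_-$, which contradicts (13).

The symmetry $(x,t,U)\mapsto(-x,-t,-U)$ settles the case $k_+<0$ in the same way. The only remaining case is $k_-\le0\le k_+$. This proves the inequality $k_-<k_+$ and statement 1.

For statement 2, let $F=(\partial_t+p(\partial_y))(\theta W)$. This function is supported in $0\le y\le1$ and is subexponential in $t$. Duhamel's formula gives
$$S(-s)\big[\theta W(\cdot,t+s)\big]=\theta W(\cdot,t)+\int_t^{t+s}S(t-t')F(\cdot,t')\,dt' .$$
By (10), the right side and its $y$-derivatives converge as $s\to\infty$. Since $k_+\le k_3$, Lemma 5 applies to the left side with $A=\{k_3\}$. So the limit is annihilated by $\partial_y-k_3$, and
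$$\theta W=b(t)e^{k_3y}-\int_t^\infty S(t-t')F(\cdot,t')\,dt'.$$
The function $(1-\theta)W$ has source $-F$, and the reflected argument gives
$$(1-\theta)W=a(t)e^{k_1y}-\int_{-\infty}^tS(t-t')F(\cdot,t')\,dt'.$$
Adding the two formulas, we obtain
$$W=a(t)e^{k_1y}+b(t)e^{k_3y}-G*F.\tag{17}$$

By Lemma 3, $-G*F$ is a solution of the form $Kg$ with $g$ subexponential. Hence $a$ and $b$ are constant. They are the limits of $W/E$ as $y\to-\infty$ and $y\to+\infty$, so they are unique and nonnegative. The identity $\mathcal TKg=g$ shows that $g$ is unique.

Finally, let $k_-\le0\le k_+$ and $\tau\neq0$. Lemma 1 gives $\operatorname{Re}\lambda(\tau)\in[k_-,k_+]$. Therefore
$$W=e^{k_-y}+e^{k_+y}+\tfrac12\operatorname{Re}e^{\lambda(\tau)y+i\tau t}$$
is comparable to $e^{k_-y}+e^{k_+y}$. It defines a bound state of minimal period $2\pi/|\tau|$. ∎

## 4 Kink molecules and breathing molecules for the STOB equation

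Let $k_-<k_0<k_+$. By (4), the speeds of the kinks $(k_-,k_0)$ and $(k_0,k_+)$ differ by $(k_+-k_-)(k_-+k_0+k_+)$. They are therefore equal exactly when
$$k_-+k_0+k_+=0 .$$
This is the velocity resonance of [1]. In the variables of (1), it says that the three levels of $u$ add up to $-\beta/\alpha$.

Accordingly, a **molecule** is a bound state with
$$k_-<-k_--k_+<k_+,\qquad\text{that is,}\qquad k_-=k_1<k_2<k_3=k_+ .$$

**Theorem 2.** *Let $k_1<k_2<k_3$ have sum zero. The molecules with ends $k_1,k_3$ are exactly the functions $U=W_y/W$, $y=x-Vt$, where*
$$W=ae^{k_1y}+be^{k_3y}+\int_{\mathbb R}\frac{e^{cs}}{|3s|^{1/3}}\operatorname{Ai}\Big(\frac{y+Vs}{(3s)^{1/3}}\Big)\,g(t-s)\,ds,\tag{18}$$
*with $a,b>0$, $g\in C_b^\infty(\mathbb R)$ and $\inf_{\mathbb R^2}W>0$. Moreover:*

1. *The triple $(a,b,g)$ is unique up to a common positive factor.*
2. *The function $X(t)-Vt$ is bounded, and $U\to k_\pm$ exponentially as $y\to\pm\infty$, uniformly in $t$.*
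3. *In the frame $y$, the molecule has period $T$ if and only if $g$ does. It is stationary if and only if $g$ is constant.*
4. *Every $g\in C_b^\infty(\mathbb R)$ occurs. Indeed, $\inf W>0$ whenever*
$$\min(a,b)>\Big(|12\eta_1p(\eta_1)|^{-1/2}+|12\eta_3p(\eta_3)|^{-1/2}\Big)\sup|g| .$$

*Proof.* Let $U$ be a molecule. Theorem 1 gives (18) with $g$ subexponential. The main point is to show that $g$ is bounded.

Apply (17) to $W^{t_0}$. By Lemmas 3 and 4,
$$\big|W^{t_0}(y,0)-a_0e^{k_1y}-b_0e^{k_3y}\big|\le C\omega(y),\tag{19}$$
with $C$ independent of $t_0$. Letting $y\to\mp\infty$ identifies the coefficients:
$$a_0=\frac{a\,e^{k_1Y(t_0)}}{W(Y(t_0),t_0)},\qquad b_0=\frac{b\,e^{k_3Y(t_0)}}{W(Y(t_0),t_0)} .$$
At $y=0$, (19) gives $a_0+b_0\le1+2C$. Choose $\varepsilon<k_3-\eta_3$. At $y=L>0$, (14) and (19) give
$$b_0e^{k_3L}\ge e^{(k_3-\varepsilon)L-C_\varepsilon}-(1+2C)e^{k_1L}-C\omega(L).$$
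The right side exceeds $1$ for some large $L$ independent of $t_0$. So $b_0$ is bounded away from zero, and in the same way so is $a_0$.

Consequently $a,b>0$. The ratio $b_0/a_0$ shows that $Y$ is bounded, and then $\log W(Y(t),t)$ is bounded as well. Since $U$ is bounded, $\log W$ is bounded on every strip $|y|\le L$. All derivatives of $W$ are $O(W)$, so
$$g=\mathcal TW+ap'(k_1)+bp'(k_3)\in C_b^\infty .$$
Lemma 3 now gives $Kg=O(\omega)$. Together with the bounds on strips, this shows $\inf W>0$.

Conversely, let $(a,b,g)$ be as in the statement. By Lemma 3, $W$ solves (5), and $Kg$ and its derivatives are $O(\omega)$. Hence $W$ is comparable to $E$ and its derivatives are $O(E)$. So $U\in C_b^\infty$, and $U$ converges exponentially to its ends, uniformly in $t$. It is a molecule with $X(t)=Vt$. This proves the classification and statement 2.

Statement 1 follows from the uniqueness in Theorem 1. If $U$ has period $T$, then $W(y,t+T)$ is a constant multiple of $W(y,t)$, and the constant is $1$ because $a>0$. Uniqueness of $g$ then gives statement 3. Statement 4 follows by integrating (8) in $t$ and using $e^{\eta_jy}\le E(y)$. ∎

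We now locate the known solutions within this family. For constant $g$, formula (12) gives
$$W=ae^{k_1y}+me^{k_2y}+be^{k_3y},\qquad m=g/|p'(k_2)| .$$
With $m>0$ these are the kink molecules of [1]. The HPK molecules, central periodic kinks and breathing molecules of [1] all have $k_2=0$, with $g$ a constant plus one harmonic.

The symmetry $k_2=0$ is not needed for breathing. If $k_2\ne0$, choose $k$ strictly between $0$ and $k_2$, and set
$$\kappa=\sqrt{p(k)/(3k)},\qquad\tau=\kappa\big(\kappa^2-p'(k)\big).$$
By (6), $k+i\kappa=\lambda(\tau)$. Hence
$$W=ae^{k_1y}+me^{k_2y}+be^{k_3y}+\epsilon\, e^{ky}\cos(\kappa y+\tau t)$$
is a breathing molecule whenever $m\ge0$ and $0<|\epsilon|<\min(a,b)$. For example, the roots $(-5,2,3)$ and $k=1$ give
$$U=\partial_y\log\big(e^{-5y}+me^{2y}+e^{3y}+\epsilon\, e^{y}\cos(2y+40t)\big),\qquad y=x-19t .$$
Quasi-periodic and aperiodic choices of $g$ give molecules with the corresponding time dependence.

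## 5 Formation, stability and blow-up of molecules

Fix any molecule $U^*=W^*_y/W^*$, with parameters $(a,b,g)$. We solve (3) with
$$U(\cdot,0)=U^*(\cdot,0)+\varphi .$$
By a solution on $[0,T)$ we mean a smooth function that is bounded on $\mathbb R\times[0,T']$ for every $T'<T$. Such a solution is unique by Lemma 2.

Given $\delta,\gamma>0$, we call a smooth function $\varphi$ *admissible* if
$$N_j(\varphi)=\sup_{x\le0}e^{-\delta x}|\varphi^{(j)}(x)|+\sup_{x\ge0}e^{\gamma x}|\varphi^{(j)}(x)|<\infty\quad\text{for all }j\ge0 .$$
We write $\|\varphi\|=N_0(\varphi)+N_1(\varphi)$ and $M=\int\varphi\,dx$. The left decay rate $\delta$ is arbitrary. The threshold for the right decay rate is
$$\gamma_*=k_3-\min(0,k_2).$$

**Theorem 3.** *Let $\varphi$ be admissible.*

1. *If $\gamma>k_3$, there is a maximal solution on some interval $[0,T)$ with $T>0$. If $T<\infty$, then $\sup_x|U|\to\infty$ as $t\to T$.*
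2. *Let $\gamma>\gamma_*$, and suppose that $(ae^{-M},b,g)$ defines a molecule $U^\infty$. This is automatic if $M\le0$, if $|M|$ is small, or if $g$ is a nonnegative constant. Then either $T<\infty$, or*
$$\sup_x|U-U^\infty|\le Ce^{-\mu t}\qquad(t\ge0),$$
*where $\mu>0$ depends only on $k_1,k_2,k_3,\gamma,\delta$.*
3. *If $\gamma>\gamma_*$ and $\|\varphi\|$ is small, then $T=\infty$ and $\sup_x|U-U^\infty|\le C\|\varphi\|e^{-\mu t}$.*

*Proof.* Put $\Phi(y)=-\int_y^\infty\varphi$. The initial potential is $W^*(y,0)e^{\Phi(y)}$. Let
$$W^\infty=W^*+a(e^{-M}-1)e^{k_1y},\qquad r_0=W^*(\cdot,0)e^\Phi-W^\infty(\cdot,0).$$
For $y\ge0$,
$$r_0=W^*(e^\Phi-1)-a(e^{-M}-1)e^{k_1y}=O\big(e^{(k_3-\gamma)y}+e^{k_1y}\big).$$
For $y\le1$, Lemma 3 gives
$$r_0=W^*(e^\Phi-e^{-M})+(e^{-M}-1)(W^*-ae^{k_1y})=O\big(e^{(k_1+\delta)y}+e^{\eta_1y}\big).$$
The derivatives of $r_0$ satisfy the same bounds. Choose
$$\eta_L\in\big(k_1,\min(k_1+\delta,\eta_1)\big),\qquad \eta_R\in\big(\max(k_1,k_3-\gamma),\,0\big).$$
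If $\gamma>\gamma_*$, we can and do take $\eta_R<\min(0,k_2)$.

Then $(1-\theta)r_0\in e^{\eta_Ly}H^m$ and $\theta r_0\in e^{\eta_Ry}H^m$ for every $m$. When $\|\varphi\|\le1$, their weighted $H^2$ norms are $O(\|\varphi\|)$. By (9), $r=S(t)r_0$ is smooth for $t\ge0$ and
$$|r|+|r_y|\le C_1\big(e^{\eta_Ly-p(\eta_L)t}+e^{\eta_Ry-p(\eta_R)t}\big),\tag{20}$$
where $C_1=O(\|\varphi\|)$ if $\|\varphi\|\le1$.

Let $W=W^\infty+r$. Both $\eta_L$ and $\eta_R$ lie in $(k_1,k_3)$. So $W/E$ tends to $ae^{-M}$ as $y\to-\infty$ and to $b$ as $y\to+\infty$, locally uniformly in $t$. Let $T\in(0,\infty]$ be the first time at which $W$ has a zero. Then $U=W_y/W$ is a solution on $[0,T)$.

If $T<\infty$, choose $y_0<y_1$ with $W(y_0,T)=0<W(y_1,T)$. Then $\int_{y_0}^{y_1}U\,dy\to\infty$ as $t\to T$. This proves statement 1.

If $\gamma>\gamma_*$, both weights lie in $(k_1,k_2)$, so $\mu=\min(p(\eta_L),p(\eta_R))>0$. By (20),
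$$|r|+|r_y|\le2C_1e^{-\mu t}E .$$
Since $W^\infty$ is comparable to $E$, so is $W$ for all large $t$. The same holds for all $t\ge0$ if $\|\varphi\|$ is small. Statements 2 and 3 now follow from
$$U-U^\infty=\frac{r_y-U^\infty r}{W}.\qquad∎$$

Statement 2 requires no smallness, so it describes how molecules form from large data. The final state depends on $\varphi$ only through $M$. When $g$ is a positive constant, the left kink moves by $-M/(k_2-k_1)$ and the right kink does not move.

Both alternatives in statement 2 occur. To see blow-up, add $A\rho$ to the initial potential, where $A>0$ and $\rho\in C_c^\infty$ is nonnegative and nonzero. The Airy evolution of $\rho$ conserves its mass and second moment and tends to zero uniformly. It must therefore become negative somewhere. For large $A$, the potential then reaches zero.

We now show that both decay thresholds are sharp.

**Theorem 4.** *For every molecule and every $\delta>0$, there are admissible perturbations that vanish for $x\le0$, are arbitrarily small in any given norm $N_0+\dots+N_j$, and have the following properties.*

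1. *If $0<\gamma<\gamma_*$, they can be chosen so that the solution exists for a positive time and then blows up.*
2. *If $0<\gamma<k_3$, they can be chosen so that there is no solution on any interval $[0,T)$.*

*Proof.* For statement 1, choose $\eta\in(\min(0,k_2),\,k_3-\gamma)$. There is $\lambda$ with $\operatorname{Re}\lambda=\eta$ and $\operatorname{Re}p(\lambda)<0$. Indeed, if $k_2\le0$ we take $\lambda=\eta$. If $k_2>0$, then $\eta>0$, and by (6) we can take $\lambda=\eta+i\kappa$ with $\kappa$ large.

Take the initial potential $W^*(y,0)-\epsilon\,\theta\operatorname{Re}e^{\lambda y}$ with $\epsilon>0$ small. The corresponding $\varphi$ vanishes for $y\le0$, and $N_j(\varphi)=O(\epsilon)$ for each $j$. The linear solution is
$$W=W^*-\epsilon\operatorname{Re}e^{\lambda y-p(\lambda)t}+\epsilon\,S(t)\big[(1-\theta)\operatorname{Re}e^{\lambda y}\big].$$
The function in brackets lies in $e^{\eta_1y}H^m$ for every $m$. So at $y=0$ the first and third terms stay bounded as $t\to\infty$, while the second has lower limit $-\infty$. Thus $W$ has a first zero at a finite positive time. The solution blows up at that time, as in the proof of Theorem 3.

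For statement 2, choose $\eta\in(0,k_3-\gamma)$ and let
$$h(y)=\sum_{n\ge1}e^{-n}\cos ny .$$
Take the initial potential $W^*(y,0)+\epsilon\,\theta e^{\eta y}h$. Again $\varphi$ vanishes for $y\le0$ and $N_j(\varphi)=O(\epsilon)$.

Suppose that a solution exists, and let $W$ be its potential. Then
$$R=\epsilon^{-1}(W-W^*)+S(t)\big[(1-\theta)e^{\eta y}h\big]$$
is a linear solution of at most exponential growth, with initial value $e^{\eta y}h$. Lemma 2 gives $R(y+2\pi,t)=e^{2\pi\eta}R(y,t)$, so $e^{-\eta y}R$ is smooth and periodic. By (5) and (6), its $n$th Fourier coefficient has modulus
$$\tfrac12\exp\big(-n+(3\eta n^2-p(\eta))t\big).$$
For every $t>0$ this tends to infinity with $n$, which is impossible. ∎

## 6 Summary

We have classified the soliton molecules of the STOB equation. Every bound state with velocity resonant ends is given by (18). It is exponentially localized, moves at the resonant speed up to a bounded displacement, and is determined by two amplitudes and a bounded function of time. The solutions of [1] form finite-dimensional subfamilies.

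All these molecules are stable when the perturbation decays at any exponential rate on the left and at a rate $\gamma>\gamma_*$ on the right. All are unstable for $\gamma<\gamma_*$, and for $\gamma<k_3$ even local existence fails. By (2), "right" means $\sigma x\to+\infty$ for equation (1).

Two boundary cases are not treated. One is the behaviour at the critical rates $\gamma=k_3$ and $\gamma=\gamma_*$. The other is a representation like (16) for the two end ratios at which $p$ has a double root; such bound states are not molecules. It would also be natural to extend the classification to the higher flows of the Burgers hierarchy.
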